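\documentclass[a4paper]{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\No}{\mathcal N}\newcommand{\n}{\mathfrak n}\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}\newcommand{\f}{\mathfrak f}\newcommand{\op}{\mathfrak o}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cB}{\mathcal B}
\newcommand{\bv}{\mathbf v}\newcommand{\bh}{\mathbf h}\newcommand{\bk}{\mathbf k}
\newcommand{\fin}{\mathrm{fin}}\newcommand{\lle}{\preccurlyeq}\newcommand{\gge}{\succcurlyeq}

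\title{Sharp hybrid sup-norm bounds for $GL(2)$ Eisenstein series of large level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a newform Eisenstein series over a number field, of level $N$ and spectral parameter $T$, differs from its constant term by $O((NT)^\epsilon(N^{1/4}T^{1/6}+N^{1/6}T^{1/3}))$. The level and the central character are arbitrary. This sharpens a theorem of Assing and removes its hypotheses. If the central character is primitive and $T\le N^{1/4}$, a refined form of the bound is best possible and determines the sup-norm up to a factor $N^{o(1)}$. For square levels over totally real fields this holds up to $T=N^{1/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A unitary Eisenstein series is unbounded only because of its constant term, and the sup-norm problem asks for the size of the remainder. For $SL_2(\Z)$, Young \cite{Yo} obtained the exponent $3/8$ in the spectral parameter by amplification. Huang and Xu \cite{HX} made this uniform in the point and treated the oldforms of square-free level. Blomer \cite{Bl}, following Titchmarsh \cite{Ti}, reached the exponent $1/3$ on compact sets, and Nordentoft \cite{No} proved the uniform bound $y^{1/2}T^{1/3+\epsilon}$ for the same series.

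For ramified Eisenstein series the best result known to us is due to Assing \cite[Theorem~1.1]{As}. In the notation introduced below, his bound for the remainder is $(NT)^\epsilon$ times
\begin{equation}\label{eq:assing}
N^{\frac14}\No(\mathfrak m_1)^{\frac12}\Big(T^{\frac38}+|T|_\R^{\frac3{16}}|T|_\C^{\frac7{16}}\Big)+N_0 .
\end{equation}
Here $\No(\mathfrak m_1)$ depends on the central character and can be as large as $N^{1/2}$. Since his amplifier relies on zero-free regions, he assumes $\log N\ll\log T$ and $\log\No(\mathfrak l)\ll(\log T)^{1-\delta}$, where $\mathfrak l$ is the conductor of $\chi_1\chi_2^{-1}$. For a primitive central character this forces $N=T^{o(1)}$.

We drop both assumptions and improve \eqref{eq:assing}. The level and the spectral parameter turn out not to contribute independently. For square-free level, for example, the sup-norm is $N^{1/4+o(1)}$ throughout the range $T\le N^{1/4}$.

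\subsection{Set-up and basic definitions}

Let $F$ be a number field with integers $\mathcal O$ and ad\`eles $\A$. Archimedean places are denoted by $\nu$, with $d_\nu=[F_\nu:\R]$, $|\cdot|_\nu=|\cdot|^{d_\nu}$ and $|\cdot|_\infty=\prod_\nu|\cdot|_\nu$. At a prime $\p$ we have $\op_\p,\varpi_\p,q_\p,v_\p$, and we often drop the index. Let $\psi$ be the standard character of $F\backslash\A$. We suppress the different and write as if every $\psi_\p$ were unramified. Restoring it multiplies dual variables by a fixed id\`ele and measures by constants.

Let $G=GL_2$, with Borel subgroup $B$ and standard maximal compact subgroup $K$. Put $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $a(y)=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$. For $g=n(x)\,\mathrm{diag}(a,d)k\in G(\A)$ set
\[
H(g)=|a/d|,\qquad X(g)=|\det g|^{-1}.
\]
Vectors are rows, and $\|\cdot\|$ is the Euclidean norm on $F_\nu^2$.

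Let $\chi_1,\chi_2$ be unitary Hecke characters with conductors $\q_i=\prod\p^{a_{i,\p}}$, and put $\chi=\chi_1\chi_2^{-1}$. As in \cite{As} we assume $\chi_\nu=|\cdot|_\nu^{2it_\nu}$ for all $\nu$. The parameter $T_0$ of \cite{As} is absorbed into the characters. We take $\chi\ne1$, since otherwise the Eisenstein series vanishes. The level is $\n=\q_1\q_2=\n_0^2\n_2$ with $\n_2$ square-free. Put $T_\nu=1+|t_\nu|$ and
\[
N=\No(\n),\quad N_0=\No(\n_0),\quad T=\prod_\nu T_\nu^{d_\nu}=|T|_\R|T|_\C,\quad C=NT^2,\quad Z=\max(N^{\frac12},C^{\frac13}),
\]
where $|T|_\R$ and $|T|_\C$ collect the real and the complex places. We write $A\lle A'$ for $A\ll_{F,\epsilon}C^\epsilon A'$. The value of $\epsilon$ may change from line to line.

On $F_\p$ let $\phi_1=\chi_1^{-1}1_{\op^\times}$ and $\phi_2=\chi_21_{\op^\times}$, except that $\phi_i=1_\op$ if $a_i=0$. Put $\Phi_\p(x_1,x_2)=\phi_1(x_1)\phi_2(x_2)$ and $\Phi_\fin=\prod_\p\Phi_\p$. Define $v^\circ\in\chi_1\boxplus\chi_2$ by
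\[
v^\circ(k)=c_0\,\chi_1(\det k)\,\Phi_\fin((0,1)k_\fin)\qquad(k\in K),
\]
where $1\le c_0\ll N^\epsilon$ is chosen so that $v^\circ$ has norm one in $L^2(K)$. This is a right translate of the new vector by a monomial matrix, and such a translation does not affect the problem. We read \eqref{eq:assing} in this unitary normalization. The vector written down in \cite{As} has norm at most one, so our upper bounds apply to it a fortiori.

Let $E$ be the Eisenstein series attached to $v^\circ$ at $s=0$. Its constant term is $E_0=v^\circ+Mv^\circ$, where $M$ is the standard intertwining operator, and its Whittaker expansion is
\[
E^\sharp(g):=E(g)-E_0(g)=\sum_{x\in F^\times}W(a(x)g).
\]
Set
\[
\cH(g)=\max(|v^\circ(g)|,|Mv^\circ(g)|),\qquad \cH'(g)=\max_{\gamma\in G(F),\ \gamma\notin B(F)}\cH(\gamma g).
\]
We call $g$ \emph{reduced} if $\cH'(g)\le\cH(g)$. Only finitely many cusps have height above a given positive number, so every orbit $G(F)g$ contains a reduced point. Reduced points take the place of the generating domain of \cite{As}. We write $\|E^\sharp\|$ for the supremum of $|E^\sharp|$ over them.

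\subsection{Statement of results}

\begin{theorem}\label{th:main}
For every reduced $g$ we have
\[
E(g)=v^\circ(g)+Mv^\circ(g)+O_{F,\epsilon}\Big((NT)^\epsilon\big(N^{\frac14}+\|W\|_\infty+N^{\frac16}T^{\frac13}\big)\Big),
\]
and
\begin{equation}\label{eq:Wsup}
\|W\|_\infty\ll_{F,\epsilon}(NT)^\epsilon N_0^{\frac12}|T|_\R^{\frac16}|T|_\C^{\frac1{12}}.
\end{equation}
For arbitrary $g$ the same formula holds with the additional error $O((NT)^\epsilon\cH'(g))$.
\end{theorem}

The central character is primitive, that is, of conductor $\n$, exactly when $(\q_1,\q_2)=1$. This is automatic for square-free $\n$. In the primitive case the first two error terms are best possible.

\begin{theorem}\label{th:lower}
We always have $\|E^\sharp\|\ge\frac12\|W\|_\infty-O((NT)^\epsilon)$. If $(\q_1,\q_2)=1$ and $N$ is large in terms of $F$ and $\epsilon$, then
\[
\|E^\sharp\|\gg_{F,\epsilon}(NT)^{-\epsilon}\Big(N^{\frac14}+N_0^{\frac12}|T|_\R^{\frac16}|T|_\C^{\frac1{12}}\Big).
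\]
\end{theorem}

Comparing the two theorems gives the order of magnitude.

\begin{cor}\label{cor}
Let $(\q_1,\q_2)=1$ and $N\to\infty$. Uniformly for $T\le N^{1/4}$ we have
\[
\|E^\sharp\|=N^{o(1)}\Big(N^{\frac14}+N_0^{\frac12}|T|_\R^{\frac16}|T|_\C^{\frac1{12}}\Big).
\]
If $F$ is totally real and $\n$ is a square, then $\|E^\sharp\|=N^{\frac14+o(1)}T^{\frac16}$ uniformly for $T\le N^{1/2}$.
\end{cor}

\begin{rem}\leavevmode
\begin{itemize}
\item The error in Theorem~\ref{th:main} is $\lle N^{1/4}T^{1/6}+N^{1/6}T^{1/3}$. This saves a power of $T$ over \eqref{eq:assing} in all ranges, and the terms $\No(\mathfrak m_1)^{1/2}$ and $N_0$ disappear. The implied constants are ineffective because we use Siegel's theorem.
\item Large values coming from $\|W\|_\infty$ were found for cusp forms by Templier \cite{Te} and Saha \cite{Sa1}. For square level and primitive central character, Comtat \cite{Co} matched them in the level aspect under the Ramanujan conjecture. The term $N^{1/4}$ in Theorem~\ref{th:lower} has a different source, namely the constant term of a second cusp.
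\item When $N^{1/6}T^{1/3}$ dominates we do not determine the true order. Removing this term for $F=\Q$ and $N=1$ would give $\zeta_{\Q(i)}(\frac12+it)\ll t^{1/6+\epsilon}$. For $F=\Q(i)$ and $N=1$ it cannot be removed: Blomer's results on quaternary Epstein zeta functions \cite[Theorems~1,~2]{Bl} give the exact exponent $1/4$ of $T$ on compact sets, which in that case is better than our $1/3$. Nor do we claim that $N^{1/4}$ is sharp when $\q_1$ and $\q_2$ have a large common factor.
\end{itemize}
\end{rem}

The proof uses no amplifier. We write $E$ in terms of character sums over a lattice of rank two. For a generic lattice these yield to Weyl differencing, as in \cite{Ti,Bl}, combined with complete character sums as in the hybrid bounds of Heath-Brown \cite{HB} and S\"ohne \cite{So}. However, each divisor of the level defines a sublattice. If one of these has a short vector, ordinary differencing loses too much, even at points where the Whittaker expansion is still too long to help.

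We therefore shift at two complementary scales at once. This produces a bilinear form, in the spirit of the double large sieve \cite{BI}, and we choose the scales by an extremal principle depending on the point (Proposition~\ref{pr:theta}). The remaining points are high in a cusp. There we use the Whittaker expansion, exploiting periodicity and mean square bounds as in \cite{Sa2} and the sparse support of $W$ as in \cite{Co}.

\section{The reduction step}

\subsection{Heights and lattice points}

A \emph{divisor} is a pair $\f=(\f_1,\f_2)$ of ideals with $\f_i\mid\q_i$. Put $|\f|=\No(\f_1\f_2)$ and $\f^*=(\q_1\f_1^{-1},\q_2\f_2^{-1})$. The extreme divisors are written $1$ and $\q=1^*$. Let $\delta_\f$ be a diagonal matrix of finite id\`eles generating $\f_1,\f_2$, and define
\[
H_\f(g)=H(g\delta_\f^{-1}),\qquad y_\f=\max_{\gamma\in G(F)}H_\f(\gamma g),\qquad
\cL(g)=\min_\f\Big(\frac{C}{H_\f(g)H_{\f^*}(g)}\Big)^{\frac12}.
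\]
If $g\in B(\A)k$ and $w=(w_1,w_2)$ is the bottom row of $k$, then
\begin{equation}\label{eq:Hf}
H_\f(g)=H(g)|\f|\prod_\p q_\p^{-2e_\p(\f)},\qquad e_\p(\f)=\max_i\big(v_\p(\f_i)-v_\p(w_i)\big)\ge0 .
\end{equation}
Right multiplication by $\mathrm{diag}(\varpi^i,\varpi^j)$ changes $H$ by a factor at most $q^{|i-j|}$. Hence
\begin{equation}\label{eq:compare}
H_\f\le NH_{\f'},\qquad H_\f\le|\f|H,\qquad H_\f\le|\f^*|H_\q .
\end{equation}
Hadamard's inequality for the bottom rows of $g$ and $\gamma g$, with the product formula, gives
\begin{equation}\label{eq:gap}
H_\f(g)H_\f(\gamma g)\le1\qquad(\gamma\in G(F),\ \gamma\notin B(F)).
\end{equation}
We call $g$ \emph{low} if $\cL(\gamma g)\gg Z$ for all $\gamma\in G(F)$.

\begin{lemma}\label{lm:low}
If $g$ is low, then $y_\f\ll C^{1/2}$ and $y_\f y_{\f^*}\ll Z^2$ for every $\f$.
\end{lemma}
\begin{proof}
By \eqref{eq:compare}, $H_\f^2\le NH_\f H_{\f^*}\ll NC/Z^2\le C$ at every $\gamma g$. If $y_\f$ and $y_{\f^*}$ are attained in the same coset $B(F)\gamma$, their product is $\ll C/Z^2\le Z^2$. Otherwise it is at most $N\le Z^2$, by \eqref{eq:compare} and \eqref{eq:gap}.
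\end{proof}

A \emph{box} in $\A^m$ is the image of $\hat{\mathcal O}^m\times\prod_\nu\{\|\bv\|\le1\}$ under an element of $GL_m(\A)$. Recall that a box of volume $V$ in $\A$ contains $\gg V$ elements of $F$ and $O(V)$ non-zero ones, and that its translates contain $O(1+V)$.

\begin{lemma}\label{lm:count}
Let $\cB$ be a fixed box in $\A^2$ and $X=X(g)$. Suppose $y_1=H(\gamma g)$ and put $L=(0,F)\gamma$. The set $S=\{\bv\in F^2:\bv g\in\cB\}$ has $\asymp1+(Xy_1)^{1/2}+X$ elements. It has $O((Xy_1)^{1/2})$ non-zero elements in $L$ and $O(X)$ elements outside $L$. If $S\not\subset L$, then $y_1\ll X$ and $\#S\ll X$.
\end{lemma}
\begin{proof}
By reduction theory $y_1\gg1$. Take $\gamma=1$ and use the Iwasawa decomposition. The first coordinate of $\bv$ lies in a box of volume $\asymp(X/y_1)^{1/2}$. Once it is fixed, the second lies in a translate of a box of volume $\asymp(Xy_1)^{1/2}$. This gives the upper bounds. The lower bounds follow from the pigeonhole principle.
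\end{proof}

\begin{lemma}\label{lm:thin}
Let $0<\theta_\nu\le1$ and $\theta=\prod_\nu\theta_\nu$. Consider the elements of $F$ in a translate of a box of volume $V$, and rescale the archimedean components of the box to have radius one. Require the $\nu$-component to lie within $\theta_\nu$ of $O(1)$ given points if $\nu$ is real, and of a given curve of length $O(1)$ if $\nu$ is complex. There are $O(1+V^{1/2}+\theta V)$ such elements.
\end{lemma}
\begin{proof}
Assume $V\ge1$. For any $\theta_\nu\le\theta'_\nu\le1$ the region is covered by $O(\prod_{\nu\text{ complex}}\theta_\nu'^{-1})$ translates of a box of volume $V|\theta'|_\infty$. If $V\prod_\nu\theta_\nu^{d_\nu}\ge1$, take $\theta'_\nu=\theta_\nu$ to get $O(\theta V)$. Otherwise arrange $V|\theta'|_\infty=1$ to get $O(V^{1/2})$.
\end{proof}

\subsection{From Eisenstein series to lattice sums}

We call $\Phi=\Phi_\fin\prod_\nu\Phi_\nu$ \emph{admissible} if $\Phi_\nu(\bv)=U_\nu(\|\bv\|)\chi_\nu^{-1}(\|\bv\|)$, where $U_\nu$ is supported in $[1,4]$ and $U_\nu^{(j)}\ll_j1$. Define
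\[
\Theta(g)=\sum_{\bv\in F^2}\Phi(\bv g),\qquad \Theta_0(g)=\sum_{z\in F}\Phi((0,z)g),\qquad \Theta_1(g)=\sum_{m\in F^\times}\int_\A\Phi((m,z)g)\,dz .
\]
The constant term of $\Theta$ is $\Theta_0+\Theta_1$. By Poisson summation,
\[
\Theta^\sharp(g):=(\Theta-\Theta_0-\Theta_1)(g)=\sum_{m,u\in F^\times}\tilde\Phi_g(m,u),\qquad \tilde\Phi_g(m,u)=\int_\A\Phi((m,z)g)\psi(-uz)\,dz .
\]
Take for $U_\nu$ a fixed non-negative function that is not identically zero. Computing place by place, the Godement section \cite[\S19]{Ja} is
\[
\chi_1(\det g)|\det g|^{\frac12}\int_{\A^\times}\Phi((0,u)g)\chi(u)|u|\,d^\times u=c_\Phi v^\circ(g),
\]
by analytic continuation. Here $|c_\Phi|\asymp|L^{\n}(1,\chi)|/c_0$, and the Euler factors at $\n$ are omitted from $L^\n$. The classical zero-free region and Siegel's theorem \cite[Theorem~5.35]{IK}, \cite{Fo} give $|L(1,\chi)|\gge1$, so $|c_\Phi|\gge1$. Unfolding yields
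\begin{equation}\label{eq:unfold}
E^\sharp(g)=\frac{\chi_1(\det g)}{c_\Phi}\int_{F^\times\backslash\A^\times}\frac{\Theta^\sharp(ug)}{X(ug)^{1/2}}\,\chi(u)\,d^\times u .
\end{equation}
It also shows that $c_\Phi W$ is the product of the local functions
\begin{equation}\label{eq:Wloc}
W_v(g)=\chi_1(\det g)|\det g|^{\frac12}\int_{F_v^\times}\tilde\Phi_g(u^{-1},u)\chi^{-1}(u)\,d^\times u .
\end{equation}

Let $\hat\Phi(\bk)=\int\Phi(\bv)\psi(\det(\bk,\bv))\,d\bv$. Evaluating Gau\ss\ sums, we find that $N^{1/2}\hat\Phi_\fin(\bk)$ is a unimodular multiple of $\Phi'_\fin(\bk\delta)$. Here $\Phi'_\fin$ belongs to the pair $(\chi_2,\chi_1)$, and $\delta\in\A^\times\delta_\q^{-1}$ has $|\det\delta|=N^{-1}$. The operator $M$ is unitary and sends the section of $\Phi$ to that of $\hat\Phi$. So, up to a unimodular factor, $Mv^\circ(g)$ and $E(g)$ are the values at $g\delta$ of the vector and the Eisenstein series belonging to $(\chi_2,\chi_1)$.

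We refer to this symmetry as \emph{duality}. It interchanges $H_\f$ and $H_{\f^*}$, and preserves $\cL$, $\cH$ and lowness. Since $|v^\circ|$ is either $0$ or $c_0H^{1/2}$, we obtain
\begin{equation}\label{eq:calH}
\cH\ll N^\epsilon\max(H,H_\q)^{\frac12},\qquad\text{and}\qquad \cH'(g)\ll N^{\frac14+\epsilon}\ \text{ for reduced } g.
\end{equation}
The second bound holds because $\cH(g)\cH'(g)\ll N^{1/2+\epsilon}$ by \eqref{eq:compare} and \eqref{eq:gap}.

\begin{lemma}\label{lm:dual}
For $j=(j_\nu)$ with $j_\nu\in\Z$ there are functions $\Phi_j$, admissible for $(\chi_2,\chi_1)$, and points $g_j\in\A^\times g\delta$ with $X(g_j)\asymp|2^j|_\infty^2C/X(g)$, such that for every $A>0$
\[
\frac{\Theta^\sharp_\Phi(g)}{X(g)^{1/2}}\ll_A\sum_j\prod_\nu\min(2^{j_\nu/2},2^{-Aj_\nu})\,\frac{|\Theta^\sharp_{\Phi_j}(g_j)|}{X(g_j)^{1/2}} .
\]
\end{lemma}
\begin{proof}
Put $g^\iota=g/\det g$. Poisson summation gives $\Theta_\Phi(g)=X(g)\Theta_{\hat\Phi}(g^\iota)$, and subtracting constant terms gives the same identity for $\Theta^\sharp$. In $\R^{2d}$ the Fourier transform of $\|\bv\|^{-z}$ is $\pi^{z-d}\Gamma(d-\frac z2)\Gamma(\frac z2)^{-1}\|\bk\|^{z-2d}$. Apply Mellin inversion to $U_\nu$ and use Stirling's formula on the lines $\Re z=2d_\nu-\frac12$ and $\Re z=-A$. This gives
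\[
\hat\Phi_\nu(\bk)=T_\nu^{-d_\nu}\chi_\nu(\|\bk\|)V_\nu(\|\bk\|/T_\nu),\qquad r^iV_\nu^{(i)}(r)\ll_{i,A}\min(r^{-\frac12},r^{-A}).
\]
Now decompose each $V_\nu$ dyadically.
\end{proof}

Let $\Psi_\f$ be the function obtained from $\Phi_\fin$ on replacing $\phi_{i,\p}$ by $1_{\op_\p}$ whenever $v_\p(\f_i)=a_{i,\p}$.

\begin{lemma}\label{lm:factor}
For $\bh\in\hat{\mathcal O}^2\delta_\f$ and $\bh'\in\hat{\mathcal O}^2\delta_{\f^*}$ we have
\[
\Phi_\fin(\bv+\bh+\bh')=\alpha(\bv)\Psi_\f(\bv+\bh)\Psi_{\f^*}(\bv+\bh')
\]
with $|\alpha(\bv)|\le1$. The same holds at each prime separately.
\end{lemma}
\begin{proof}
Consider one factor $\phi$, with $h\in\p^j$ and $h'\in\p^{a-j}$. If $j\in\{0,a\}$, one of the shifts is a period. Otherwise $(x+h)(x+h')\equiv x(x+h+h')\pmod{\p^a}$, so $\phi(x+h+h')=\bar\phi(x)\phi(x+h)\phi(x+h')$.
\end{proof}

\section{Bounds via Whittaker expansions}

\subsection{The local Whittaker functions}

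By \cite[Section~3.2]{As}, $|W_\nu(a(x))|\asymp|x|_\nu^{1/2}|K_{id_\nu t_\nu}(2\pi d_\nu|x|)/\Gamma_\nu(1+2it_\nu)|$, where $\Gamma_\nu$ is $\Gamma_\R$ or $\Gamma_\C$. Put $\xi_\nu=2\pi|x|/T_\nu$. The uniform asymptotics of the $K$-Bessel function \cite{Ba} give
\begin{equation}\label{eq:bessel}
W_\nu(a(x))\ll_{A,\epsilon}\frac{|\xi_\nu|_\nu^{1/2-\epsilon}}{(1+\xi_\nu)^{A}}\max\big(T_\nu^{-\frac23},|1-\xi_\nu|\big)^{-\frac14},\qquad \|W_\nu\|_\infty\asymp T_\nu^{\frac16}.
\end{equation}

Now fix $\p$, a divisor $\f$ and $k\in K_\p$ with bottom row $w$. Write $n=a_1+a_2$, $b=e_\p(\q)\le n$, $e=e_\p(\f)$ and $e^*=e_\p(\f^*)$. By \eqref{eq:Wloc},
\[
|W_\p(a(x)k)|\le\omega_\p(x):=|x|^{\frac12}\int_{F_\p^\times}|\tilde\Phi_k(x/u,u)|\,d^\times u .
\]

\begin{lemma}\label{lm:local}
Put $r=v(x)+b$.
\begin{enumerate}
\item We have $\omega_\p(x)=0$ for $r<0$, and $\omega_\p(x)\le(r+1)|x|^{1/2}$ for $r\ge0$.
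\item The function $\omega_\p$ is invariant under units congruent to $1$ modulo $\p^{\lfloor n/2\rfloor}$.
\item On $\varpi^{r-b}\op^\times$ its mean square is $O(r+1)$, and its support has relative measure $O(q^{e+e^*+r-b})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\Phi_\p((m,z)k)$ is supported in $\op^2$ and is periodic under a lattice of index $q^n$. This lattice meets $m=0$ in $\p^b$, so it projects onto $\p^{n-b}$ in the coordinate $m$. Thus $|\tilde\Phi_k(m,u)|$ is at most $1$, is supported in $\op\times\p^{-b}$, and depends only on $m$ modulo $\p^{n-b}$ and $u$ modulo $\op$. This proves (1). It also proves (2), since $\min(b,n-b)\le\lfloor n/2\rfloor$. The mean square bound follows from Cauchy--Schwarz over the $r+1$ valuations of $u$, followed by Plancherel.

For the support we may assume $e\le e^*$. Fix $m$ and put $\varphi(z)=\Phi_\p((m,z)k)$. For $z_1\in\p^e$ and $z_2\in\p^{e^*}$, Lemma~\ref{lm:factor} applies to the shifts $z_1w$ and $z_2w$. So, for fixed $z$, the value $\varphi(z+z_1+z_2)$ is a function of $z_1$ times a function of $z_2$. Hence the restriction of $\varphi$ to $z+\p^e$ transforms by a character under $\p^{e^*}$, and its Fourier transform is supported on one coset of $\p^{-e^*}$.

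There are $q^e$ such restrictions, so $\tilde\Phi_k(m,\cdot)$ has support of measure at most $q^{e+e^*}$. Also $|\tilde\Phi_k(\varepsilon m,u/\varepsilon)|=|\tilde\Phi_k(m,u)|$ for units $\varepsilon$, so we need only consider $m=\varpi^i$ with $0\le i\le r$. The relative measure in (3) is therefore $\ll\sum_{i\ge0}q^{e+e^*+r-i-b}$.
\end{proof}

Parts (2) and (3) give $\omega_\p^2\ll(n+1)q^{\lfloor n/2\rfloor}$ for $r\le2n$. For $r>2n$, part (1) gives $\omega_\p\ll1$. It also gives $\omega_\p\le1$ if $n=0$ and $q\ge4$. Together with \eqref{eq:bessel} this proves \eqref{eq:Wsup}. From part (1), \eqref{eq:bessel}, the divisor bound and duality we also get
\begin{equation}\label{eq:Wtriv}
W(g)\lle\min(H(g),H_\q(g))^{\frac12-\epsilon}.
\end{equation}

\subsection{The estimate high in the cusp}

\begin{prop}\label{pr:whit}
If $\cL(g)\le Z$, then $E^\sharp(g)\lle Z^{1/2}+\|W\|_\infty$.
\end{prop}
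\begin{proof}
It suffices to bound $\sum_x|W(a(x)g)|$, so we may take $g=a(y)k$. Let $\f$ attain the minimum in $\cL=\cL(g)$. By \eqref{eq:Hf}, $\cL=T|y|^{-1}\prod_\p q^{e+e^*}$. Form $\xi_\nu$ and $r_\p$ with $xy$ in place of $x$. Terms with some $\xi_\nu>C^\epsilon$ are negligible.

Fix $r_\p$ for $\p\mid\n$, and fix dyadically the sizes $\theta_\nu$ of $\max(T_\nu^{-2/3},|1-\xi_\nu|)$. Put $\theta=\prod_\nu\theta_\nu\lle1$ and
\[
V=T|y|^{-1}\prod_{\p\mid\n}q^{b-r}\le N\cL .
\]
Then $x$ lies in a fractional ideal $\mathfrak a$, and the conditions $x\in\mathfrak a$, $\xi_\nu\le1$ define a box of volume $\asymp V$. By the product formula, $1\le\prod_{\p\nmid\n}|xy|_\p^{-1}\asymp V|\xi|_\infty$. Hence $V\gge1$, and there are $\lle1$ choices for the $r_\p$ and $\theta_\nu$. Let $S$ be the contribution of one choice, and put $\omega(x)=\prod_{\p\mid\n}\omega_\p(xy)$. By \eqref{eq:bessel} and Lemma~\ref{lm:local}(1),
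\begin{equation}\label{eq:term}
W(a(x)g)\lle V^{-\frac12}\min\big(\|W\|_\infty,\ \theta^{-\frac14}\omega(x)\big).
\end{equation}
By Lemma~\ref{lm:local}, $\omega$ depends only on the class of $x$ modulo $\mathfrak a\n_0$, and its support has density $\lle\cL/V$. Summing over classes, we have
\[
\sum\omega^2\lle N_0,\qquad \sum\omega\lle N_0(\cL/V)^{\frac12}.
\]
By Lemma~\ref{lm:thin} there are $\lle V^{1/2}+\theta V$ terms in $S$, and $\lle1+(V/N_0)^{1/2}+\theta V/N_0$ in each class.

If $\theta^2V\le1$, then \eqref{eq:term} gives $S\lle\|W\|_\infty$. Otherwise Cauchy--Schwarz gives
\begin{equation}\label{eq:S1}
S^2\lle\theta^{\frac12}\big(N_0+(VN_0)^{\frac12}+\theta V\big),
\end{equation}
which is $\lle N_0$ if $V\le N_0$. If $V>N_0$, summing class by class also gives
\begin{equation}\label{eq:S2}
S^2\lle\theta^{-\frac12}\frac{\cL}{V}\big(N_0+\theta^2V\big).
\end{equation}
This is $\lle\cL$ if $\theta^2V\ge N_0$. In the remaining range $N_0<V<N_0\theta^{-2}$, the product of \eqref{eq:S1} and \eqref{eq:S2} gives $S^4\lle\cL N_0$. Since $N_0\le Z$ and $\cL\le Z$, the proof is complete.
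\end{proof}

\section{On averages of shifted sums}

A \emph{scale} is a pair $c=(\f,\tau)$ consisting of a divisor and a vector with $1\le\tau_\nu\le T_\nu$. Put
\[
|c|=|\f|\,|\tau|_\infty^2,\qquad c^*=(\f^*,(T_\nu/\tau_\nu)_\nu),
\]
so that $|c||c^*|=C$. We write $c\le c'$ if $\f_i\mid\f_i'$ and $\tau_\nu\le\tau'_\nu$ for all $i$ and $\nu$. Fix a small absolute constant $\eta>0$. Given $g$, with $X=X(g)$, let
\[
\cB(c)=\hat{\mathcal O}^2\delta_\f\times\prod_\nu\{\|\bv\|\le\eta/\tau_\nu\},\qquad S(c)=\{\bh\in F^2:\bh g\in\cB(c)\},
\]
\[
\rho_0(c)=\Big(\frac{Xy_\f}{|c|}\Big)^{\frac12}+\frac X{|c|},\qquad \rho(c)=1+\rho_0(c).
\]
Lemma~\ref{lm:count} gives $\#S(c)\asymp\rho(c)$ and $\#S(c)-1\ll\rho_0(c)$. The estimates below are expressed through
\[
R(c)=\frac{|c|^{1/2}\rho(c)\rho(c^*)}X,\qquad R_0(c)=\frac{|c|^{1/2}\rho(c)\rho_0(c^*)}X\le R(c).
\]
Fix a smooth function $U$, supported in $[\frac14,6]$ and equal to $1$ on $[\frac12,5]$. Put $\Psi_\nu(\bv)=U(\|\bv\|)\chi_\nu^{-1}(\|\bv\|)$ and $\Psi_c=\Psi_\f\prod_\nu\Psi_\nu$.

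\begin{prop}\label{pr:mean}
Let $g$ be low with $y_1\ll X\lle C^{1/2}$. For every scale $\kappa$ and all $|\beta_\bh|\le1$,
\[
\sum_{\bv\in F^2}\Big|\sum_{\bh\in S(\kappa)}\beta_\bh\Psi_\kappa((\bv+\bh)g)\Big|^2\lle X\rho(\kappa)\Big(1+\max_{c\le\kappa^*}R_0(c)\Big).
\]
\end{prop}
\begin{proof}
Split every ramified factor $\phi_{i,\p}$ of $\Psi_\kappa$ according to the partition of $\op^\times$ given in the appendix. This produces $\lle1$ pieces. Apply Cauchy--Schwarz over the pieces, open the square, and sum over the pieces again. The diagonal is $O(X\rho(\kappa))$ by Lemma~\ref{lm:count}. By Poisson summation in $\bv$, the rest is
\begin{equation}\label{eq:off}
\lle X\rho(\kappa)\sum_{\bh\ne0}\ \sum_{\bk\in F^2}|A(\bh g,\bk g^\iota)| .
\end{equation}
Here $\bh$ runs over differences of elements of $S(\kappa)$, and $A$ is a product of the integrals in Lemmas~\ref{lm:Ap} and~\ref{lm:Anu}. A factor $1_\op$ of $\Psi_\kappa$ merely restricts the dual coordinate to $\op$.

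After discarding negligible terms, we sort the pairs $(\bh,\bk)$ into $\lle1$ classes. To a class belongs a scale $c=(\f,\tau)$. The exponents of $\f$ are the integers $b$ of Lemma~\ref{lm:Ap}, with $b=0$ for a factor $1_\op$, and $\tau_\nu\asymp\lambda$ in Lemma~\ref{lm:Anu}. The vanishing statement of Lemma~\ref{lm:Ap} and the size of $\bh$ allow us to take $c\le\kappa^*$.

At each complex place with $\tau_\nu\ge C^\epsilon$ we also fix dyadically the size $\theta_\nu\in[\tau_\nu^{-1},1]$ of $(1+\|\bk_\perp\|)/\tau_\nu$. At the other archimedean places we put $\theta_\nu=1$. With $\theta=\prod_\nu\theta_\nu$ we have, within a class,
\begin{equation}\label{eq:Abound}
A\lle|c|^{-\frac12}\theta^{-1},\qquad \theta^{-1}\le|c|^{\frac14}.
\end{equation}
The vector $\bh g$ lies in a bounded dilate of $\cB(c^*)$, so there are $O(\rho_0(c^*))$ values of $\bh$. Up to a dilation by $C^\epsilon$, the vector $\bk g^\iota$ lies in the box dual to $\cB(c)$, which is a scalar multiple of $\cB(c)$. By Lemma~\ref{lm:count} the number of $\bk$ is therefore
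\[
\lle1+(y_\f|c|/X)^{\frac12}+|c|/X=|c|\rho(c)/X .
\]
The product of these two counts is $P=|c|^{1/2}R_0(c)$. We claim that the class contains
\begin{equation}\label{eq:pairs}
\lle\theta P+P^{\frac12}
\end{equation}
pairs. By \eqref{eq:Abound} the class then contributes $\lle R_0(c)+R_0(c)^{1/2}$ to the double sum in \eqref{eq:off}, and the proposition follows.

The claim is clear if $\theta\gg1$, and in particular if $F$ is totally real. Otherwise $\bk\ne0$. At each complex place with $\theta_\nu$ small, \eqref{eq:angle} holds for the $\nu$-components of $\bh g$ and $\bk g^\iota$.

Fix the line $L=F\bh$. The first condition in \eqref{eq:angle} confines $\bk$ to a box that depends only on $L$ and has volume $\lle\theta^2|c|/X$. If the rational points of this box span $F^2$, then by Lemma~\ref{lm:count} there are $\lle\theta^2|c|/X$ of them. All such $L$ together account for $\lle\theta^2P$ pairs. The same holds with $\bh$ and $\bk$ interchanged. For the remaining pairs, each of the lines $L=F\bh$ and $L'=F\bk$ determines the other.

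On such a pair of lines write $\bh=m\ell$ and $\bk=m'\ell'$, where $m,m'\in F^\times$ lie in boxes of volumes $V_L$ and $V_{L'}$. The product $mm'$ lies in a box of volume $\asymp V_LV_{L'}$. By \eqref{eq:angle} its argument at $\nu$ is determined modulo $\pi$ up to $O(\theta_\nu)$. By Lemma~\ref{lm:thin} it takes $O(\theta V_LV_{L'}+(V_LV_{L'})^{1/2})$ values. Each value has $\lle1$ factorizations, by the divisor bound and the unit theorem. Finally, $V_L$ is at most a constant times the number of non-zero points of $L$ in the box containing $\bh$, and likewise for $L'$. Hence $\sum_LV_L\cdot\sum_{L'}V_{L'}\lle P$. Summing over the matched lines with Cauchy--Schwarz gives \eqref{eq:pairs}.
\end{proof}

\section{An individual bound via two average bounds}

\subsection{Differencing at complementary scales}

\begin{prop}\label{pr:theta}
Let $\Phi$ be admissible and let $g$ be low with $y_1\ll X\lle C^{1/2}$. Then $\Theta(g)\lle(XZ)^{1/2}$.
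\end{prop}
\begin{proof}
Trivially $\Theta(g)\ll X$, so we assume $X\ge Z$. For any scale $\kappa=(\f,\tau)$,
\[
\Theta(g)=\frac1{\#S(\kappa)\,\#S(\kappa^*)}\sum_{\bv\in F^2}\sum_{\bh\in S(\kappa)}\sum_{\bh'\in S(\kappa^*)}\Phi((\bv+\bh+\bh')g).
\]
At the finite places Lemma~\ref{lm:factor} separates $\bh$ from $\bh'$. At $\nu$, for $\|\bh\|\le\eta/\tau_\nu$ and $\|\bh'\|\le\eta\tau_\nu/T_\nu$, we have
\[
\Phi_\nu(\bv+\bh+\bh')=\chi_\nu(\|\bv\|)\Psi_\nu(\bv+\bh)\Psi_\nu(\bv+\bh')\,\Xi,\qquad
\Xi=U_\nu(\|\bv+\bh+\bh'\|)\,e^{-2id_\nu t_\nu\Delta_\bh\Delta_{\bh'}\log\|\bv\|},
\]
where $\Delta_\bh$ is the difference operator. Since
\[
\Delta_\bh\Delta_{\bh'}\log\|\bv\|=\int_0^1\!\!\int_0^1(\bh\cdot\nabla)(\bh'\cdot\nabla)\log\|\bv+s\bh+s'\bh'\|\,ds\,ds',
\]
all derivatives of $\Xi$ in the variables $\tau_\nu\bh$ and $T_\nu\tau_\nu^{-1}\bh'$ are bounded, uniformly in $\bv$. Insert a smooth cutoff and expand $\Xi$ in a Fourier series in these variables. The coefficients decay rapidly, uniformly in $\bv$. For each Fourier mode apply Cauchy--Schwarz in $\bv$, and then Proposition~\ref{pr:mean} to both factors. We obtain
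\begin{equation}\label{eq:double}
\frac{|\Theta(g)|^2}{X}\lle\frac{|\kappa|^{1/2}}{R(\kappa)}\Big(1+\max_{c\le\kappa}R_0(c)\Big)\Big(1+\max_{c\le\kappa^*}R_0(c)\Big).
\end{equation}

It remains to choose $\kappa$. For $c=(\f,\tau)$ and $\sigma=|c|$, multiplying out gives
\begin{equation}\label{eq:six}
R_0(c)=\sigma\Big(\frac{y_{\f^*}}{XC}\Big)^{\frac12}+\frac{\sigma^{3/2}}C+\frac{\sigma(Xy_\f)^{1/2}}C+\Big(\frac{\sigma y_\f y_{\f^*}}C\Big)^{\frac12}+\Big(\frac{Xy_{\f^*}}C\Big)^{\frac12}+\frac{\sigma^{1/2}X}C .
\end{equation}
For fixed $\f$ this increases with $|\tau|_\infty$. For each $\f$ pick a scale $c_\f=(\f,\tau)$ with
\[
|\tau|_\infty=\min(T,Z|\f|^{-\frac12}).
\]
This is possible because $Z\ge N^{1/2}$. Let $\kappa$ be one of the $c_\f$ for which $R(c_\f)$ is largest.

If $c=(\f,\tau)\le\kappa$, then $|c|\le|c_\f|$, so $R_0(c)\le R_0(c_\f)\le R(\kappa)$. Since $Z\le C^{1/2}$, we also have $|c_\q|=Z^2$, whence $R(\kappa)\ge R_0(c_\q)\ge Z^3/C\ge1$. So the first bracket in \eqref{eq:double} is at most $2R(\kappa)$.

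Next we show that
\begin{equation}\label{eq:second}
R_0(c)\lle1+Z(\sigma/C)^{\frac12}\qquad\text{for }c\le\kappa^*.
\end{equation}
The last three terms of \eqref{eq:six} satisfy this by Lemma~\ref{lm:low}. For the first three there are two cases.

Suppose $|\kappa|=Z^2$. Then $\sigma\le C/Z^2\le C^{1/3}$. Using $y_\f,y_{\f^*}\ll C^{1/2}$ and $C^{1/3}\le X\lle C^{1/2}$, we see that each of the three terms is $\lle1$.

Otherwise the archimedean part of $\kappa$ is $(T_\nu)_\nu$. Then $c\le\kappa^*$ forces $\sigma=|\f|\le N\le Z^2$. By \eqref{eq:compare}, $y_{\f^*}\le|\f^*|y_1\ll NX/\sigma$. The three terms are thus $\lle(\sigma/C)^{1/2}$ times $N^{1/2}$, $\sigma C^{-1/2}$ and $\sigma^{1/2}$, respectively, and each of these factors is at most $Z$. This proves \eqref{eq:second}.

Inserting both estimates in \eqref{eq:double} gives
\[
|\Theta(g)|^2/X\lle|\kappa|^{\frac12}\big(1+Z(|\kappa^*|/C)^{\frac12}\big)=|\kappa|^{\frac12}+Z\le2Z.\qedhere
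\]
\end{proof}

\subsection{The constant term of the lattice sum}

\begin{lemma}\label{lm:const}
Let $\Phi$ be admissible, let $g$ be arbitrary and put $V=(XH(g))^{1/2}$. Then $\Theta_1(g)\ll XT^{-1/2}$. If $V\lle C^{1/2}$, then $\Theta_0(g)\lle(VZ)^{1/2}$.
\end{lemma}
\begin{proof}
On the support of $\Phi_\nu(m,z)$, the only possible critical point of $z\mapsto\log(|m|^2+|z|^2)$ is $z=0$, and it is non-degenerate. Hence $\int\Phi_\nu(m,z)\,dz\ll T_\nu^{-d_\nu/2}$ uniformly in $m$. Thus $\Theta_1$ consists of $O(X/V)$ terms, each of size $O(VT^{-1/2})$.

Trivially $\Theta_0\ll V$, so we assume $V\ge Z$ and $\Theta_0(g)\ne0$. Then, in \eqref{eq:Hf}, $w_i$ is a unit at every $\p\mid\q_i$. So $e_\p(\f)=\max_iv_\p(\f_i)$, and
\begin{equation}\label{eq:LQ}
\cL(g)\ge Q/H(g),\qquad\text{where } Q=T\prod_\p q^{\max(a_1,a_2)}.
\end{equation}

Consider the Fourier transform of $z\mapsto\Phi(zw)$ at a point $u$. At $\p\mid\n$ it is a Gau\ss\ sum, supported in $\p^{-\max(a_1,a_2)}$ and bounded by $\min(1,|u|^{-1/2})$. At $\nu$ it is $O(T_\nu^{-d_\nu/2})$ by stationary phase, and decays rapidly once $|u|/T_\nu$ is large. Apply Poisson summation. There are $\lle T\No(\mathfrak e)/V$ non-zero frequencies with a given denominator $\mathfrak e$, and each contributes $O(V(T\No(\mathfrak e))^{-1/2})$. Hence
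\[
\Theta_0(g)\lle VT^{-\frac12}+Q^{\frac12}.
\]
As $V/T\lle N^{1/2}\le Z$, this suffices when $V\ge Q/Z$.

Finally let $Z\le V\le Q/Z$. Replacing $g$ by $a(u)g$ changes neither $\Theta_0$ nor $V$. Choose $u$ so that $H(g)/X(g)$ is a large constant. Then $y_1=H(g)\asymp X\asymp V$, and $\Theta(g)=\Theta_0(g)$ by Lemma~\ref{lm:count}. By \eqref{eq:LQ}, $\cL(g)\gg Z$. For $\gamma\notin B(F)$, \eqref{eq:compare} and \eqref{eq:gap} give $H_\f(\gamma g)H_{\f^*}(\gamma g)\ll N/V^2\le1$, so $\cL(\gamma g)\gg Z$ too. The new point is therefore low, and Proposition~\ref{pr:theta} applies.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $\Phi$ be admissible and $g$ low. Then $\Theta^\sharp(g)\ll X+X^{1/2}\cH'(g)$, and the second term is needed only if $X\gg C^{-1/2}$. If $X\lle C^{1/2}$, then
\[
\Theta^\sharp(g)\lle X^{\frac12}\big(Z^{\frac12}+\cH'(g)\big).
\]
\end{cor}
\begin{proof}
Let $L=(0,F)\gamma$ be as in Lemma~\ref{lm:count}. If $\Phi(\bv g)\neq0$ for some $\bv\in L$, then $|v^\circ(\gamma g)|\ge y_1^{1/2}$ and $X\gg y_1^{-1}\gg C^{-1/2}$. So $L$ contributes $O(X^{1/2}\cH'(g))$ to $\Theta-\Theta_0$, and nothing if $\gamma\in B(F)$. The other points and $\Theta_1$ contribute $O(X)$. This proves the first assertion.

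If $X\lle C^{1/2}$, Lemma~\ref{lm:const} gives $\Theta_1\lle(XZ)^{1/2}$. If $y_1/X$ exceeds a large constant, no points outside $L$ occur and we are done. Otherwise apply Proposition~\ref{pr:theta} to $\Theta$ and Lemma~\ref{lm:const}, with $V\ll X$, to $\Theta_0$.
\end{proof}

\section{The proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have already proved \eqref{eq:Wsup}. By \eqref{eq:calH} it suffices to show, for every $g$, that
\begin{equation}\label{eq:goal}
E^\sharp(g)\lle Z^{\frac12}+\|W\|_\infty+\cH'(g).
\end{equation}

Suppose first that $\cL(\gamma g)\le Z$ for some $\gamma\in G(F)$. Proposition~\ref{pr:whit} bounds $E^\sharp(\gamma g)$, which equals $E^\sharp(g)$ if $\gamma\in B(F)$. Otherwise write
\[
E^\sharp(g)=E^\sharp(\gamma g)+E_0(\gamma g)-E_0(g),
\]
where $|E_0(\gamma g)|\le2\cH'(g)$. By \eqref{eq:compare}, $H_\f H_{\f^*}\le N\min(H,H_\q)^2$. So $H(\gamma g)$ and $H_\q(\gamma g)$ are at least $T/Z$. Now \eqref{eq:gap} and \eqref{eq:calH} give $E_0(g)\lle Z^{1/2}$, and \eqref{eq:goal} follows.

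In the remaining case $g$ is low, and we use \eqref{eq:unfold}. Multiplying $g$ by a scalar $u$ affects neither lowness nor $\cH'$, and a dyadic range of $X(ug)$ has bounded measure. By Corollary~\ref{cor:sharp}, the integral
\[
\int_{X(ug)\le Y}|\Theta^\sharp(ug)|\,X(ug)^{-\frac12}\,d^\times u
\]
is $\ll(C+Y)^{O(1)}$ for all $Y$, and is $\lle Z^{1/2}+\cH'(g)$ for $Y\lle C^{1/2}$. Here we use the first bound of the corollary when $X(ug)\le1$. This settles the range $X(ug)\le C^{1/2}$.

In the range $X(ug)>C^{1/2}$ we apply Lemma~\ref{lm:dual}. The term $j$ leads to an integral of the same kind for $(\chi_2,\chi_1)$ and the low point $g\delta$, with $Y\ll|2^j|_\infty^2C^{1/2}$. The terms with $|2^j|_\infty>C^\epsilon$ are negligible. The others have summable weights and contribute $\lle Z^{1/2}+\cH'(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
For the first assertion we may assume $\|W\|_\infty\ge2$. Choose $g$ with $|W(g)|\ge\frac12\|W\|_\infty$. Since $W(g)=\int_{F\backslash\A}E^\sharp(n(x)g)\psi(-x)\,dx$, we may replace $g$ by some $n(x)g$ to get $|E^\sharp(g)|\ge|W(g)|$. If $g$ is not reduced, then $\gamma g$ is reduced for some $\gamma\notin B(F)$. By \eqref{eq:Wtriv}, \eqref{eq:gap} and \eqref{eq:calH} we have $\cH(g)\le\cH(\gamma g)\lle1$. Thus $E^\sharp(\gamma g)=E^\sharp(g)+O(C^\epsilon)$, as required.

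From now on let $(\q_1,\q_2)=1$ and $N>1$. Then $\chi$ has conductor $\n$, so $c_\Phi\lle1$. Let $\p\mid\q_1$ and $a=a_1$. The case $\p\mid\q_2$ is the same after interchanging the coordinates. Put $l=\lceil a/2\rceil$ and $k=\left(\begin{smallmatrix}1&0\\ \varpi^l&1\end{smallmatrix}\right)$. There is an $x$ with $v(x)=l-a$ such that $\phi_1(1+z\varpi^l)=\psi(xz)$ for $z\in\op$. Only units $m$ lie in the support of $\tilde\Phi_k(m,u)$, so \eqref{eq:Wloc} gives
\[
|W_\p(a(x)k)|=|x|^{\frac12}|\tilde\Phi_k(1,x)|=q^{\frac12\lfloor a/2\rfloor}.
\]
This is the peak found in \cite{Te,Sa1}. With \eqref{eq:bessel} we get $\|W\|_\infty\gge N_0^{1/2}|T|_\R^{1/6}|T|_\C^{1/12}$.

It remains to prove $\|E^\sharp\|\gg N^{1/4-\epsilon}$, which also absorbs the term $O(C^\epsilon)$ above. Let $g_0\in K$ interchange the coordinates at each $\p\mid\q_1$ and be trivial elsewhere. Then $\Phi_\p((m,z)g_0)=1_\op(m)\chi^{-1}(z)1_{\op^\times}(z)$ for all $\p\mid\n$. Hence $|v^\circ(a(y)g_0)|\ge|y|^{1/2}$, while $\cH'(a(y)g_0)\ll N^{\epsilon/2}(N/|y|)^{1/2}$ by \eqref{eq:compare}, \eqref{eq:gap} and \eqref{eq:calH}. So for large $N$ the point $a(y)g_0$ is reduced whenever $|y|\ge Y:=N^{1/2+\epsilon}$.

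For $\Re s>1$, unfolding and \eqref{eq:Wloc} give
\[
\int_{F^\times\backslash\A^\times}E^\sharp(a(y)g_0)\chi_1^{-1}(y)|y|^{s-\frac12}\,d^\times y=c\,N^{s-\frac12}\frac{\Lambda(s,1)\Lambda(s,\chi^{-1})}{\Lambda(1,\chi)},\qquad|c|\asymp1 .
\]
Here $\Lambda$ is the $L$-function times its gamma factors, and $N^{s-1/2}$ comes from the Gau\ss\ sums at $\p\mid\n$. Let $\varphi\ge0$ be a fixed non-zero smooth function supported in $[1,2]$. Apply Mellin inversion and move the contour to $\Re s=\frac12$. Since $|\Lambda(1,\chi^{-1})|=|\Lambda(1,\chi)|$, the pole at $s=1$ contributes a term of size $\asymp(N/Y)^{1/2}$ to
\begin{equation}\label{eq:avg}
\int_{F^\times\backslash\A^\times}E^\sharp(a(y)g_0)\chi_1^{-1}(y)\varphi(|y|/Y)\,d^\times y .
\end{equation}
On the line $\Re s=\frac12$ the quotient of gamma factors is $\ll|s|^{O(1)}T^{-1/4}$. The subconvexity bound for Hecke characters \cite{MV}, \cite[Theorem~1.1]{Wu} gives $L(s,\chi^{-1})\ll|s|^{O(1)}(NT)^{1/4-\delta_0}$ on this line, for some $\delta_0>0$. So the remaining integral is $O(N^{1/4-\delta_0/2})$, uniformly in $T$. For small $\epsilon$ and large $N$, \eqref{eq:avg} therefore has absolute value $\gg N^{1/4-\epsilon/2}$. It is an integral over a set of bounded measure consisting of reduced points, and the theorem follows.
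\end{proof}

\appendix
\section{Local correlation integrals}

Let $\phi=\xi1_{\op^\times}$, where $\xi$ is a character of $\op^\times$ with conductor $\p^a$ and $a\ge1$. We partition $\op^\times$ as follows. If $a=1$ there is only one part. If $a\ge2$ and $\p\nmid2$ there are two parts $D$ and $-D$, each a union of classes modulo $\p$. If $a\ge2$ and $\p\mid2$ the parts are the classes modulo $2\p$. Write $x\sim x'$ if $x$ and $x'$ lie in the same part. The purpose of the partition is to exclude degenerate critical points: for $a\ge2$,
\begin{equation}\label{eq:nondeg}
x\sim x+h\quad\Longrightarrow\quad v(2x+h)=v(2).
\end{equation}

\begin{lemma}\label{lm:Ap}
For $h\in\op$ and $k\in F_\p$ let $b\ge0$ be minimal with $h\in\p^{a-b}$ and $k\in\p^{-b}$. Then
\[
A_\p(h,k)=\int_{x\sim x+h}\phi(x+h)\bar\phi(x)\psi(kx)\,dx
\]
is $O_F(q^{-b/2})$, and it vanishes unless $b\le\max(a-v(h),1)$.
\end{lemma}
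\begin{proof}
The domain of integration and the function $\xi(1+h/x)$ are periodic modulo $\p^{\max(a-v(h),1)}$. This gives the vanishing statement. The case $b=0$ is trivial, and so is $b=1$ when $\p\mid2$. If $b=1$ and $\p\nmid2$, the partition imposes no condition. Then $qA_\p$ is a Ramanujan sum, a Kloosterman sum, or the sum $\sum_x\xi(1+h/x)\psi(kx)$ over the residue field. Each is at most $2q^{1/2}$ by Weil's bound.

Let $b\ge2$, so that $v(h)=a-b$. The integrand $f$ satisfies
\[
f(x+z)\bar f(x)=\xi(r_z(x))\psi(kz),\qquad r_z(x)=1-\frac{hz}{(x+z)(x+h)} .
\]
For $z\in\p^{b-1}$ this is a character of $z$. A class of $x$ modulo $\p$ contributes only if this character is trivial, which determines $x(x+h)$ modulo $\p$. So at most two classes modulo $\p$ contribute. With $e=v(2)$, it suffices to bound the integral $I$ over one class modulo $\p^{e+1}$. We have
\[
|I|^2=\int_{z\in\p^{e+1}}\psi(kz)\int_x\xi(r_z(x))\,dx\,dz .
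\]
Suppose $v(z)\le b-2e-2$, and shift $x$ by $z'\in\p^{b-1-e-v(z)}\subset\p^{e+1}$. Then
\[
r_z(x+z')-r_z(x)=\frac{hzz'(2x+h+z+z')}{(x+z)(x+h)(x+z+z')(x+h+z')} .
\]
By \eqref{eq:nondeg} this lies in $\p^{a-1}$, and modulo $\p^a$ it is a non-zero linear function of $z'$. So the inner integral vanishes. The remaining $z$ give $|I|^2\le q^{-(b-2e-1)}q^{-(e+1)}\ll_Fq^{-b}$.
\end{proof}

At an archimedean place identify $F_\nu^2$ with $\R^{2d_\nu}$. The linear form $\Re\det(\bk,\cdot)$ is represented by the vector $J\bk=(-\bar k_2,\bar k_1)$. Let $\bk_\perp$ be the component of $J\bk$ orthogonal to $\R\bh$.

\begin{lemma}\label{lm:Anu}
Let $0<\|\bh\|\le2\eta$ and $\lambda=1+T_\nu\|\bh\|$, and put
\[
A_\nu(\bh,\bk)=\int_{F_\nu^2}\Psi_\nu(\bv+\bh)\bar\Psi_\nu(\bv)\psi(\det(\bk,\bv))\,d\bv .
\]
Then $A_\nu\ll_j(\lambda+\|\bk\|)^{-j}$ for all $j$, unless $1+\|\bk\|\asymp\lambda$. Moreover, $A_\nu\ll\lambda^{-1}$ for real $\nu$, and $A_\nu\ll\lambda^{-1}(1+\|\bk_\perp\|)^{-1}$ for complex $\nu$.
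\end{lemma}
\begin{proof}
Rotate $\bh$ onto the first axis. The phase of $\Psi_\nu(\bv+\bh)\bar\Psi_\nu(\bv)$ is $-2d_\nu t_\nu\|\bh\|\,p(\bv)$, where $p(\bv)=v_1/\|\bv\|^2+O(\eta)$ together with its derivatives. Since $\|\nabla p\|\asymp1$, the first claim follows by partial integration. In the plane $v_1/\|\bv\|^2=\Re(1/\bv)$ has Hessian determinant $-4\|\bv\|^{-6}$. For small $\eta$, stationary phase therefore gives $O(\lambda^{-1})$, uniformly in the linear part of the phase. This settles the real case.

For complex $\nu$ use cylindrical coordinates $(v_1,r,\omega)\in\R\times\R_+\times S^2$ about the first axis. Only the linear phase depends on $\omega$. Its integral over $S^2$ is $4\pi\sin(\mu r)/(\mu r)$, where $\mu\asymp\|\bk_\perp\|$. The integrand is even in $r$, so we obtain a planar integral in $(v_1,r)$ of the kind just considered, with the extra factor $r\sin(\mu r)/\mu$. If $\mu\le1$ we include this factor in the amplitude. If $\mu>1$ we expand the sine into two linear phases and gain $\mu^{-1}$.
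\end{proof}

Finally, let $\nu$ be complex and let $\langle\cdot,\cdot\rangle$ be the Hermitian product. We have $\langle\bk,J\bk\rangle=0$ and $\det(\bk,\bh)=\langle\bh,J\bk\rangle$. Hence $\|\bk_\perp\|\ll\theta_\nu\|\bk\|$ implies the two conditions
\begin{equation}\label{eq:angle}
|\langle\bh,\bk\rangle|\ll\theta_\nu\|\bh\|\|\bk\|,\qquad|\Im\det(\bk,\bh)|\ll\theta_\nu\|\bh\|\|\bk\| ,
\end{equation}
which were used in the proof of Proposition~\ref{pr:mean}.

\end{document}
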